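# Factor-Components and the Canonical Partition of General Graphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kita showed that the factor-components of a graph with a perfect matching form a poset, generalized Kotzig's canonical partition to such graphs, and computed both structures in $O(nm)$ time. We show that, given one perfect matching, the allowed edges, the factor-components, a linear extension of the poset, and Kotzig's partition of every factor-component can be found deterministically in $O(m\log n)$ time. The whole poset and the generalized partition take $O(m\log n+k\mu)$ time, where $k$ is the number of factor-components and $\mu\le\min\{m,k^2\}$ is the size of the graph obtained by contracting them. Under a standard hypothesis on cycle detection, the second term cannot be removed.

## 1 Introduction

We study how fast the matching structure of a graph can be recovered from one perfect matching. Our general reference is Lovász and Plummer [15].

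Let $G$ be a graph with $n$ vertices and $m$ edges. It is *factorizable* if it has a perfect matching, and an edge is *allowed* if some perfect matching contains it. The allowed edges divide the vertices into connected pieces, and the subgraphs induced by these pieces are the *factor-components*. If there is only one, $G$ is *elementary*. Kotzig's *canonical partition* of an elementary graph puts two vertices together when deleting both leaves no perfect matching.

Kita [12] found a partial order $\triangleleft$ on the factor-components and extended the canonical partition to all factorizable graphs. Together these form what was later named the basilica decomposition [14]. The final theorem of [12] computes both in $O(nm)$ time.

That bound is already spent on finding the factor-components. For the allowed edges, and for the canonical partition of an elementary graph, the best bounds we know of are $O(nm)$ deterministic time, by Carvalho and Cheriyan [4], and $\tilde O(n^\omega)$ randomized time, by Rabin and Vazirani [18] and Cheriyan [5]. Both are at least quadratic on sparse graphs. Given a perfect matching, linear time is known for bipartite graphs [19] and for testing whether the matching is unique [9, 3]. The matching itself can be found in $O(m\sqrt n)$ time [16], and a recent preprint gives randomized time $m^{1+o(1)}$ [17].

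Our first contribution is a deterministic $O(m\log n)$ algorithm that, given a perfect matching, finds the allowed edges, the factor-components, a linear extension of $\triangleleft$, and Kotzig's partition of each factor-component (Theorem 3). In particular, it recognizes matching covered graphs and bicritical graphs. Without a given matching, the total time is $O(m\sqrt n)$ by [16], or randomized $m^{1+o(1)}$ by [17]. Our proofs use neither result.

Our second contribution is an $O(m\log n+k\mu)$ algorithm for the whole of Kita's decomposition (Theorem 4). Here $k$ is the number of factor-components, and $\mu$ is $k$ plus the number of adjacent pairs of them. This is never worse than $O(nm)$. Apart from the logarithm, it is the usual bound for the transitive closure of a digraph with $k$ strong components.

Finally, we show that the poset and the generalized partition each encode a batch of reachability queries (Theorem 5). So neither can be computed in $O(m^{2-\varepsilon})$ time unless the cycle detection hypothesis of [2] fails.

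## 2 Preliminaries

Graphs are simple, and algorithms run on a word RAM. We identify induced subgraphs with their vertex sets. The sum of the degrees in $X$ is $\operatorname{vol}(X)$, and $N(X)$ is the set of neighbors of $X$ outside $X$.

Throughout, $G=(V,E)$ has a perfect matching $M$, and $v'$ is the mate of $v$. A path $u_1v_1\cdots u_\ell v_\ell$ with all $u_iv_i\in M$ is *saturated*. When it is traced from $u_1$, the $u_i$ are its *tails* and the $v_i$ its *heads*. Distinct vertices $u,v$ are *linked* if $G-u-v$ is factorizable, or equivalently if a saturated path joins them. Let $D(u)=D_G(u)$ be the set of vertices linked to $u$. An edge is allowed exactly when its ends are linked.

A *witness* for a factor-component $H$ is a union $X\supseteq H$ of factor-components such that $G[X]/H$ is factor-critical. We write $H\triangleleft I$ if some witness for $H$ contains $I$. We write $u\sim_G v$ if $u$ and $v$ lie in the same factor-component and are not linked.

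**Theorem 1 (Kita [12]).** *The relation $\triangleleft$ is a partial order, and $\sim_G$ is an equivalence relation.*

The classes of $\sim_G$ in $H$ form the *generalized canonical partition* $\mathcal P_G(H)$. Kotzig's partition of $H$ is $\mathcal P_H(H)$.

A *blossom* with *base* $b$ is a factor-critical induced subgraph $K$ such that the matching at hand matches $K-b$ perfectly. Every vertex of $K$ is joined to $b$ by an even alternating path in $K$.

**Proposition 1 (Gallai, Edmonds; see [6, 15, 10]).** *Let a matching of a graph $J$ expose only $\rho$. Put $D(J)=\{v: J-v\text{ is factorizable}\}$ and $A(J)=N(D(J))$. Then $D(J)$ is the set of ends of even alternating paths from $\rho$. Its components are blossoms, whose bases are $\rho$ and the mates of the vertices of $A(J)$. These sets, and the path to any one vertex of $D(J)$, can be found in linear time.*

The component containing $\rho$ is the *root blossom*. It contains every blossom with base $\rho$.

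The algorithm is Edmonds' search. It keeps a tree whose nodes are alternately blossoms and *inner* vertices; the vertices in blossoms are *outer*. An edge from an outer vertex to an unvisited vertex grows the tree. An edge between two blossoms shrinks the tree path between them. Edges may be scanned in any order, so matched pairs of vertices can be inserted during the search at linear total cost.

**Proposition 2 (see [12]).** *A union $X\supseteq H$ of factor-components is a witness for $H$ if and only if every $y\in X\setminus H$ is the end of a saturated path in $G[X]$ that meets $H$ exactly in its first two vertices. In particular, witnesses are connected.*

A set $B$ is a *barrier* if $G-B$ has $|B|$ odd components. By parity, it suffices to exhibit $|B|-1$ of them. Equivalently, the mates of the vertices of $B$ lie in distinct components of $G-B$. Exactly one edge of $M$ leaves each odd component; we call it *its $M$-edge*. No edge of $M$ leaves an even component, and no two vertices of $B$ are linked.

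A barrier is *critical* if its odd components are factor-critical. By Proposition 1, $B(u):=A(G-u)+u$ is a critical barrier whose odd components have union $D(u)$.

**Proposition 3.** *Let $B$ be a barrier and $P$ a saturated path.*

1. *If a tail of $P$ lies in $B$, then after that tail $P$ enters components of $G-B$ only through their $M$-edges, and all later heads lie in odd components.*
2. *If $P$ ends outside the odd components, no tail lies in $B$. If no tail lies in $B$, then $P$ leaves components only through their $M$-edges.*

*Proof.* From a tail $b\in B$, the path enters an odd component through its $M$-edge. It can leave only by an edge outside $M$, which leads to another tail in $B$. This proves 1, and 2 follows. ∎

The next facts are standard; see [15], and [13] for the relation to $\sim_G$. For a critical barrier $B$ and $d\in B$, let $Z_d$ be the odd component containing $d'$. Let $\vec B$ be the digraph on $B$ with an arc $bd$ whenever $b$ has a neighbor in $Z_d$. For an odd component $Z$, let $Z^*$ be $G[Z]$ with one new vertex, joined to the ends in $Z$ of the allowed edges leaving $Z$.

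**Proposition 4.** *Let $B$ be a critical barrier.*

1. *An edge at $b\in B$ is allowed if and only if it goes to some $Z_d$ with $b,d$ in the same strong component of $\vec B$.*
2. *An edge inside a component $Z$ is allowed if and only if it is allowed in $G[Z]$, for even $Z$, or in $Z^*$, for odd $Z$.*
3. *Each strong component $C$ of $\vec B$ is a class of $\sim_G$. Its factor-component lies in $C\cup\bigcup_{d\in C}Z_d$.*

*Proof.* The perfect matchings of $G$ arise precisely by matching $B$ into distinct odd components and completing inside each component. This gives 1 and 2. An alternating circuit that leaves $Z_d$ contains $dd'$, so all allowed edges leaving $Z_d$ lie in the factor-component of $d$. By 1, therefore, $C$ lies in a single factor-component with the stated inclusion. No two vertices of $C$ are linked. If $b,d\in C$ and $y\in Z_d$, rematching along a directed path from $d$ to $b$ shows that $b$ and $y$ are linked. ∎

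## 3 A Partition of Rooted Graphs

We call $G$ *rooted at $r$* if $G-r$ is factor-critical, that is, if $r$ is linked to every other vertex. In this section and the next, $G$ is rooted at $r$.

**Definition 1.** The *cells* of $G$ are the classes of the equivalence relation generated by "not linked". The *core* of a cell $\Gamma$ is $\{v\in\Gamma:v'\notin\Gamma\}$, and the rest of $\Gamma$ is its *tower*.

Thus $\{r\}$ is a cell. The following lemma is essentially Kita's structure theorem for a poset with a least element. We prove it in the form we need.

**Lemma 1.** *Let $\Gamma\ne\{r\}$ be a cell with core $S$ and tower $U$.*

1. *$S$ is a critical barrier, $U$ is the union of the even components of $G-S$, and $D(s)=V\setminus\Gamma$ for all $s\in S$.*
2. *Some $t\in S$, called the top of $\Gamma$, lies on every saturated path from $r$ to a vertex of $\Gamma$.*
3. *If $O$ is an odd component of $G-S$ and $y\in\Gamma$, then $G-O-y$ is factorizable.*

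*Moreover, the union of all cores is a factor-component, and the cores are its classes under $\sim_G$. The cell of a given vertex can be found in $O(m)$ time.*

*Proof.* Take $v\in\Gamma$. An odd component of $G-B(v)$ contains $r$. Let $t'$ be its base, so $t\in B(v)$ and $v\notin D(t)$. The root blossom of $G-t$ contains this component, and hence $r$.

Let $y\notin D(t)$. By Proposition 3 applied to $B(t)$, every saturated path from $r$ to $y$ leaves that root blossom through $t't$. So $t'\in D(y)$, while $t\notin D(y)$. It follows that $t\in B(y)$, and Proposition 3 gives $D(t)\subseteq D(y)$. Hence $V\setminus D(t)$ is a cell, namely $\Gamma$, and it was found by two searches. Its core is $B(t)$. For $s\in B(t)$, Proposition 3 also gives $D(s)\subseteq D(t)$. This proves 1 and 2.

For $s\in S$ and $o\in O$, a perfect matching of $G-s-o$ must match $S-s$ into the other odd components. Thus $G-O-U-s$ is factorizable, which gives 3 for $y=s$. If $y\in U$, let $s$ be the last vertex of $S$ on a saturated path from $r$ to $y$. The rest of that path shows that $G[U+s-y]$ is factorizable, and 3 follows.

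For $s,d\in S$, a saturated path from $s$ to $d'$ yields a directed path from $d$ to $s$ in $\vec S$, by Proposition 3. So $S$ is a class of $\sim_G$ by Proposition 4. No allowed edge leaves a tower, whereas edges between cells are allowed and join cores. As $G$ is connected, the cores form one factor-component. ∎

We next replace everything outside a nonempty set $X$ by a small graph. Let $Y$ be a component of $G-X$ with neighbors $x_1,\dots,x_d$. Replace $Y$ by a *chain* of disjoint sets $Q_1,\dots,Q_d$ of four new vertices each, with a fifth vertex in $Q_1$ if $|Y|$ is odd. Make every $Q_i$ a clique, join it completely to $Q_{i+1}$, and join it completely to $x_i$.

Doing this for all $Y$ gives the graph $G^X$, of size $O(\operatorname{vol}(X))$. A vertex of $X$ *represents* itself, and a vertex of the chain of $Y$ represents every vertex of $Y$. Chains preserve connectivity, neighborhoods and parity. Hence $(G^X)^{X_1}$ is a graph of the form $G^{X_1}$ whenever $X_1\subseteq X$.

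**Lemma 2.**

1. *$G^X$ is factorizable. Two distinct vertices of $G^X$ are linked if they lie in one chain or represent linked vertices of $G$.*
2. *Let $u\in X$ lie in the cell $\Gamma$. Then $X\setminus D_{G^X}(u)\subseteq\Gamma\cap X$. Equality holds if the core of $\Gamma$ contains $u$ and is contained in $X$.*
3. *Let $r\notin X$, and let $X$ be either a union of cells or the union of all cores other than $\{r\}$. Then $G^X$ is rooted at any vertex representing $r$. Its cells induce the same partition of $X$ as those of $G$.*

*Proof.* Delete at most two vertices from a chain, and then at most one more from each $Q_i$. What remains has a Hamiltonian path, so it is factorizable if its order is even. Hence $M$, or a perfect matching of $G-u-v$, can be transferred to $G^X$ as 1 requires.

The inclusion in 2 follows from 1. If the core $S$ lies in $X$, the components of $G-S$ and $G^X-S$ correspond, with equal parities and equal intersections with $X$. So $S$ is a barrier of $G^X$, and Proposition 3 gives equality.

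In 3, rootedness follows from 1, and each $\Gamma\cap X$ lies in one cell of $G^X$ by 2. If $X$ is a union of cells, then by 1 every vertex of a cell $\Gamma\subseteq X$ is linked to all of $G^X-\Gamma$. In the other case, each component of $G-X$ lies in one cell, and by 1 vertices representing different cells are linked. ∎

The proof constructs $G^X$ and a perfect matching of it in $O(\operatorname{vol}(X))$ time, provided we know the name and parity of the component entered by each edge leaving $X$.

## 4 Computing the Cells

The top of a cell behaves like a dominator in a flow graph. We first build a tree that reflects this. A vertex counts as its own ancestor and descendant.

**Lemma 3.** *In $O(m)$ time one can find a tree $T$ on $V-r$, with root $r'$, such that:*

1. *Every vertex is a descendant of the top of its cell.*
2. *Given $c$, one can find in $O(m)$ time a saturated path from $r$ to $c$ that contains all ancestors of $c$ and extends to a saturated path to any descendant of $c$.*

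*Proof.* Run Edmonds' search in $G-r$. When $v\ne r'$ becomes outer, we give it a parent in $T$ and a blossom $K_v$ with base $v'$ that contains a neighbor of that parent. These are a variant of Gabow's labels [8]. Put $K_{r'}=\{r\}$.

If the search grows along $xy$, then $y'$ gets the parent $x$ and $K_{y'}=\{y\}$. Suppose instead that $xy$ causes shrinking. Let $K_1,z_1,\dots,K_j,z_j,K_0$ be the path in the search tree from the blossom of $y$ up to its nearest common ancestor with the blossom of $x$. With $z_0=x$, give $z_i$ the parent $z_{i-1}$ and put $K_{z_i}=K_i$. Treat the other side symmetrically.

By induction, the sets $K_u+u$, over the ancestors $u$ of $v$, are pairwise disjoint, and apart from $r$ they are covered by the search-tree path from the root to $v$. Indeed, in a shrinking step the nodes $K_1,z_1,\dots,K_j,z_j$ are not on the path from the root to $x$.

Start with $rr'$ and take the other ancestors $u$ of $v$ in order. Step from the parent of $u$ into $K_u$, follow an even alternating path to $u'$, and step to $u$. This gives a saturated path from $r$ to $v$. The disjoint sets $K_u$ can be listed from the nesting of blossoms and searched once each. This proves 2.

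The top $t$ of the cell of $v$ lies on this path. If $t\in K_u$ for an ancestor $u$, we could go from $t$ to $u'$ inside $K_u$ and continue to $v$. Then $t$ and $v$ would be linked, contrary to Lemma 1. Hence $t$ is an ancestor of $v$. ∎

A subset of $V-r$ *crosses* $c$ if it is not contained in one component of $T-c$. The next lemma is the main step.

**Lemma 4.** *For any $c\in V-r$, all cells crossing $c$ can be found in $O(m)$ total time.*

*Proof.* Let $P$ be the path to $c$ from Lemma 3. Consider all saturated paths that extend $P$, including $P$ itself. Choose one, $W$, whose end $w$ has a neighbor $h$ on $P$ as close to $r$ as possible. One search in $G-(V(P)-c)$ finds it. Let
$$W^*=u_1v_1\cdots u_\ell v_\ell$$
be the final part of $W$ that begins with the $M$-edge at $h$, and let $c=v_\gamma$.

We compute the cells of $c$ and $h$ by Lemma 1. In the three claims below, $\Gamma$ is any other cell crossing $c$, with core $S$ and top $t$.

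**Claim 1.** *There are indices $\alpha<\gamma<\beta$ and an odd component $O$ of $G-S$ such that $v_\alpha,v_\beta\in S$, and all vertices of $W^*$ before $v_\alpha$ or after $v_\beta$ lie in $O$.*

*Proof.* By Lemma 3, $t$ is a proper ancestor of $c$, and $\Gamma$ contains a descendant of $c$. So $t$ lies on $P$, and $P$ extends to a saturated path $P^+$ ending in $\Gamma$. By Proposition 3, $P^+$ leaves components of $G-S$ only through their $M$-edges.

The vertex $c$ lies in an odd component $K$, which $P^+$ leaves after $c$ through an edge $s's$ with $s\in S$. Consequently $P\cap K$ is a final segment of $P$. Every other component meeting $P$ is odd and has its $M$-edge on $P$.

Take a saturated path $Q$ from $t$ to $s'$. By Proposition 3 it meets $K$ only in $s'$. Follow $P^+$ to $s$, and then follow $Q$ backwards until just before it first meets $P$. This is a saturated extension of $P$ whose end has a neighbor in $P-K$. Hence $h\notin K$. As $h\notin\Gamma$, it lies in an odd component $O\ne K$ whose $M$-edge is on $P$. Also $w\in O\cup S$.

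Suppose a tail of $W$ lies in $S$. It comes after $c$. By Proposition 3, $w$ then lies in an odd component that $W$ enters afterwards through its $M$-edge. This component must be $O$, whose $M$-edge was already used on $P$, a contradiction.

So all vertices of $S$ on $W$ are heads, and in particular $u_1\in O$. Let $v_\alpha$ and $v_\beta$ be the first and last vertices of $S$ on $W^*$. Since $u_1\in O$, $c\in K$ and $w\in O\cup S$, they have the required properties. ∎

For $1\le p<\gamma\le q\le\ell$, obtain $G_{p,q}$ from $G$ by deleting $u_1,\dots,v_p$ and $v_q,\dots,v_\ell$ along $W^*$. Change $M$ by replacing the edges $u_iv_i$ with $i\ge\gamma$ by the edges $v_iu_{i+1}$ with $\gamma\le i<\ell$. In every $G_{p,q}$, the resulting matching exposes only $u_\gamma$. Decreasing $p$ or increasing $q$ inserts one matched pair, so
$$Y_{p,q}:=D(G_{p,q})$$
can only grow. It contains $u_{p+1},\dots,u_q$.

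Start with $(p,q)=(\gamma-1,\gamma)$, and repeat the following while $p\ge1$:

1. While $Y_{p,q}$ has a neighbor on $W^*$ after $v_q$, increase $q$ by one.
2. If $Y_{p,q}$ has no neighbor on $W^*$ before $v_p$, *record* $(v_p,Y_{p,q})$.
3. Decrease $p$ by one.

This is a single search with insertions. We keep the first and last positions on $W^*$ adjacent to an outer vertex, and store the recorded sets by time stamps. The total time is $O(m)$.

At a record, $B:=A(G_{p,q})\cup\{v_p,v_q\}$ contains $N(Y_{p,q})$, and $Y_{p,q}$ has $|B|-1$ odd components. So $B$ is a barrier of $G$. The original matching $M$ exposes only $u_q$ in $G_{p,q}$. Proposition 1 therefore gives
$$b'\in Y_{p,q}\quad\text{for all } b\in B-v_p. \tag{1}$$

Let the records be $(x_1,Y_1),\dots,(x_\sigma,Y_\sigma)$ in order. Put $Y_{\sigma+1}=V$ and $X_j=Y_{j+1}\setminus Y_j$. The sets $X_j$ are pairwise disjoint.

**Claim 2.** *For some $j$ we have $x_j=v_\alpha$, $Y_j\cap\Gamma=\emptyset$ and $N(Y_j)\subseteq\Gamma$.*

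*Proof.* By Claim 1, $G_{\alpha,\beta}$ contains the $|S|-1$ odd components other than $O$ intact, but only $|S|-2$ vertices of $S$. Every near-perfect matching therefore exposes a vertex in one of these components. So $Y_{\alpha,\beta}$ lies in their union. It is disjoint from $\Gamma$ and has no neighbor in $O$.

By monotonicity, $q$ never exceeds $\beta$ while $p\ge\alpha$, and a record is made at $p=\alpha$. Its barrier contains $v_\alpha$, and hence lies in $\Gamma$. ∎

**Claim 3.** *For this $j$, we have $\Gamma\subseteq X_j$.*

*Proof.* We may assume $j<\sigma$. Let the next record be made at $(p,q)$, with barrier $B$ and set $Y=Y_{j+1}$. Put $x=v_\alpha$. As $p<\alpha$, we have $v_p\in O\subseteq D(x)$, so $x\notin B$. But $x'=u_\alpha\in Y$. Thus $x$ lies in a component $K$ of $Y$.

Suppose $y\in\Gamma\setminus Y$. The $M$-edge of $O$ is $x'x$, and $G-O-y$ is factorizable by Lemma 1. Taking a symmetric difference with $M$ gives a saturated path $Q$ that starts with $x'x$, ends at $y$, and meets $O$ only in $x'$. In particular, $Q$ avoids $v_p$.

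Let $z$ be the last vertex of $Q$ in $K$, and let $b\in B$ be the next vertex. If $b$ is a tail, Proposition 3 and (1) give $y\in Y$, a contradiction. If $b$ is a head, then $z$ is the base of $K$ with respect to $M$. An even alternating path from $x$ to $z$ in $K$, followed by the rest of $Q$, links $x$ and $y$. This contradicts $D(x)=V\setminus\Gamma$. ∎

We now keep the indices $j$ with $N(Y_j)\subseteq X_j$; one pass over the edges identifies them. For each, $x_j\in X_j$, and we compute
$$\Gamma_j=X_j\setminus D_{G^{X_j}}(x_j).$$
By Lemma 2, every $\Gamma_j$ lies in a cell. By Lemma 2 and the claims, every crossing cell other than those of $c$ and $h$ equals some $\Gamma_j$. Since the $X_j$ are disjoint, these cells are exactly the sets $\Gamma_j$ that cross $c$ and avoid the cells of $c$ and $h$.

The searches take $O(\sum_j\operatorname{vol}(X_j))=O(m)$ time. To build the graphs $G^{X_j}$, note that for a kept index the components of $G-X_j$ are those of $G[Y_j]$ and those of $G-Y_{j+1}$. We maintain the former for increasing $j$ and the latter for decreasing $j$.

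In each of these two passes, edges are only inserted, at times known in advance. A minimum spanning forest with these times as weights is found in linear time [7]. Set union along this known forest takes linear time [10] and supplies the names and parities of the components. ∎

**Theorem 2.** *All cells of a rooted graph can be found in time*
$$O\Big(\sum_{\Gamma}\operatorname{vol}(\Gamma)\log\frac{4m}{\operatorname{vol}(\Gamma)}\Big)\subseteq O(m\log n).$$

*Proof.* A recursive call receives a nonempty union $X$ of cells, with $r\notin X$, and the rooted graph $G^X$. Initially $X=V-r$. Volumes are taken in $G$.

Build the tree of Lemma 3 for $G^X$. Weight each vertex of $X$ by its degree in $G$, and all other vertices by zero. Let $c$ be a weighted centroid. Find the cells of $G^X$ crossing $c$ and report their nonempty intersections with $X$. By Lemma 2 these are cells of $G$.

Each remaining cell in $X$ lies in one component of $T-c$. Each such component has weight at most $\operatorname{vol}(X)/2$, so they can be put in two groups of weight at most $\frac23\operatorname{vol}(X)$. This divides the remaining cells into sets $X_1,X_2$. For each nonempty $X_i$, construct $G^{X_i}$ from $G^X$ and recurse.

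A call costs $O(\operatorname{vol}(X))$, and a cell $\Gamma$ takes part in $O(\log(4m/\operatorname{vol}(\Gamma)))$ calls. ∎

## 5 Computing the Factor-Components

Now let $G$ be any factorizable graph, and let $a$ be a vertex of a factor-component $H$. Obtain $G^+$ by adding a matched pair $r,r'$ that forms a $K_4$ with $a,a'$. Let $L+r'$ be the root blossom of $G^+-r$, and put
$$A=A(G^+-r),\qquad R=G^+[L+r+r'].$$
These are computed from $a$ in $O(m)$ time, and $R$ is rooted at $r$.

**Lemma 5.**

1. *$A$ is a critical barrier of $G$, and $L$ is an even component of $G-A$.*
2. *Two vertices of $L$ are linked in $G$ if and only if they are linked in $R$.*
3. *$L$ contains every blossom with base $a$, and $L=\bigcup\{I:H\triangleleft I\}$.*
4. *$\mathcal P_G(H)$ consists of the cores of $R$ other than $\{r\}$ and $\{r'\}$.*

*Proof.* The triangle $r'aa'$ gives $a,a'\in L$, and 1 follows from Proposition 1. By Proposition 3, a saturated path with both ends in $L$ stays in $L$. Matching $r,r'$ to $a,a'$ has the same effect on $L$ as using $aa'$. This gives 2.

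The first part of 3 follows by prefixing $r'a'a$ to the alternating paths in the blossom. By 1, $L$ is a union of factor-components. For $y\in L\setminus H$, stop an even alternating path from $y$ to $r'$ when it first meets $H$. Proposition 2 then shows that $L$ is a witness for $H$.

Conversely, let $X$ be a witness for $H$. By Theorem 1, each $h\in H$ is linked in $H$ to $a$ or $a'$. So $G^+[H+r']-h$ is factorizable. Together with Proposition 2, this gives $X\subseteq D(G^+-r)$. As $X$ is connected, $X\subseteq L$.

By 2, the factor-component of $R$ containing $r$ is $H+r+r'$. By symmetry, $\{r'\}$ is a cell. Now 4 follows from Lemma 1. ∎

To obtain a balanced recursion we must choose $a$ well. Call a vertex set *heavy* if its volume in $G$ exceeds $m$, and *light* otherwise. Any two heavy sets meet.

**Lemma 6.** *In $O(m)$ time one can find one of the following:*

- (a) *a barrier $B_0$ such that all components of $G-B_0$ are light;*
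- (b) *a vertex $a$ and a set $B_0$ such that $L$ is heavy and, for any heavy tower $U$ of $R$, the set $B_0\cap U$ is a barrier of $G[U]$ leaving only light components.*

*Proof.* We use the depth-first form of Edmonds' search, as in [11, 9]. The call $\mathrm{Visit}(b)$ visits $b'$ and $b$, makes $b'$ inner, and creates the blossom $K(b)=\{b\}$. While some $x\in K(b)$ has an edge $xy$ not yet scanned from $x$, it scans that edge:

- If $y$ is unvisited, it makes $y$ a child of $K(b)$ and calls $\mathrm{Visit}(y')$.
- If $y$ lies in a blossom below $K(b)$, it shrinks the tree path between them into $K(b)$.
- Otherwise it does nothing.

We start new trees at unvisited vertices as needed, and stop as soon as a blossom becomes heavy. The time is $O(m)$ by [10].

**Claim 4.** *When a call returns, the blossoms among the vertices it visited have no unvisited neighbors and are pairwise nonadjacent.*

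*Proof.* All their edges have been scanned, which gives the first part. Suppose $xy$ joins two of them, with $x\in K(b)$, $y\in K(d)$, and $b$ visited before $d$. Consider the moment when some call $\mathrm{Visit}(e)$ scanned $xy$ from $x$.

If $y$ was unvisited, it became a child of the blossom of $x$, and could become outer only in a blossom containing $x$. If $\mathrm{Visit}(d)$ was in progress, then $d$ lay on the tree path from $b$ to $x$, and was absorbed in $K(b)$ no later than $x$. If $\mathrm{Visit}(d)$ had returned, then $x$ was visited before that return. So $\mathrm{Visit}(d)$ was nested in $\mathrm{Visit}(e)$, and the scan merged the two blossoms. Each case is a contradiction. ∎

Let $\Pi$ consist of the pairs $b,b'$ whose calls are in progress when we stop. The maximal completed calls partition the other visited vertices. From each such call, put into $B_0$ those of its vertices that were inner when it returned. These are identified by noting which call shrinks each inner vertex.

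By Claim 4, the components of $G-\Pi-B_0$ are the blossoms of these calls at their return, together with the components of the unvisited part. So $B_0$ is a barrier of $G-\Pi$. Those blossoms are light. If no blossom became heavy, we have (a).

Otherwise let $K(a)$ be the heavy blossom. Then the unvisited part is light, and $L\supseteq K(a)$ is heavy. Let $U$ be a heavy tower of $R$, and pick $y\in U\cap K(a)$.

Suppose $U$ contains a pair $b,b'$ of $\Pi$. The search tree gives a saturated path from $b'$ through $a$ to $y$. By Proposition 3, applied first to $A$ and then to the core belonging to $U$, this path stays in $U$. But $a$ is adjacent to $r$, so it lies in no tower.

Hence $U\cap\Pi=\emptyset$. Since $U$ is closed under taking mates, $B_0\cap U$ is a barrier of $G[U]$, and (b) holds. ∎

**Theorem 3.** *Given a graph and a perfect matching, one can find deterministically in $O(m\log n)$ time all allowed edges, the factor-components, a linear extension of $\triangleleft$, and $\mathcal P_H(H)$ for every factor-component $H$.*

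*Proof.* We use two operations. Each decides some edges, lists some factor-components, and leaves subinstances for the rest.

*Splitting along a barrier.* For every odd component $Z$, add $A(Z)$ to the barrier. This gives a critical barrier $B$. Decide the edges at $B$ by Proposition 4. List the factor-components meeting $B$, by representatives, in a topological order of the strong components of $\vec B$. The subinstances are the even components $G[Z]$, and the graphs $Z^*$ for odd components with $|Z|\ge3$. This takes linear time.

If such an odd $Z$ has $e$ edges and the new vertex has degree $d$, then $d\le|Z|\le e$ and $2e+d\le\operatorname{vol}(Z)$. So every subinstance has at most $\frac23\operatorname{vol}(Z)$ edges. We identify its new edges with distinct edges leaving $Z$.

*Stripping $G[L]$.* Compute the cells of $R$ and list $H$. By Lemmas 1 and 5, an edge between different cells is allowed, and an edge within a cell that meets its core is not. The subinstances are the nonempty towers.

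One step of the algorithm applies Lemma 6. In case (a), split along $B_0$. In case (b), split along $A$ and strip the subinstance $G[L]$. If there is a heavy tower $U$, also split it along $B_0\cap U$. Every remaining subinstance comes from a light set. Their edge counts therefore satisfy
$$m_i\le\tfrac23m,\qquad \sum_i m_i\le m.$$
Recurse on them and append their lists, omitting from the list of $Z^*$ the factor-component of its new vertex. The allowed edges are correct by Proposition 4.

**Claim 5.** *The list is a linear extension of $\triangleleft$.*

*Proof.* Consider a split along $B$. Let $I$ be a factor-component inside a component $Z$ of $G-B$, and let $X$ be a witness for $I$. If $X$ meets $B$, then by Propositions 2 and 3, $Z$ is odd and $X$ contains its $M$-edge $b'b$. So $I\triangleleft I_b$, where $I_b$ is the factor-component of $b$. But $Z$ is a blossom with base $b'$, so $I_b\triangleleft I$ by Lemma 5. This contradicts Theorem 1.

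Hence $X\subseteq Z$, and $X$ remains a witness in the subinstance. Likewise, by Propositions 2 and 3, a witness for a factor-component in a tower stays in that tower.

It remains to consider distinct $I\triangleleft I'$ that both meet $B$. Take the path of Proposition 2 from $I$ to a vertex of $I'\cap B$. By Propositions 3 and 4, its vertices in $B$ form a directed path of $\vec B$ starting in $I\cap B$. So $I$ is listed first. ∎

For the running time, charge the bound of Theorem 2 to the edges of $R$ through their ends. If subinstance $i$ comes from the tower of a cell $\Gamma$, then $\operatorname{vol}_R(\Gamma)\ge m_i$. Each of its edges is thus charged $O(\log(m/m_i))$. Edges of other subinstances are not in $R$. Since $m/m_i\ge3/2$, the whole step costs at most a constant times
$$\Big(m-\sum_i m_i\Big)\log 2m+\sum_i m_i\log\frac m{m_i}
= m\log 2m-\sum_i m_i\log 2m_i .$$
These costs telescope to $O(m\log n)$.

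Finally, apply Lemma 5(4) and Theorem 2 to each factor-component as a graph in its own right. This gives all $\mathcal P_H(H)$ in $O(m\log n)$ total time. ∎

## 6 Algorithmic Results for $\triangleleft$ and $\sim_G$

The *condensation* of $G$ is the simple graph obtained by contracting the factor-components. It has $k$ vertices, and $\mu$ vertices and edges in total.

**Lemma 7.** *Given the condensation and all upper bounds of $H$, one can compute $\mathcal P_G(H)$ in $O(\mu+\operatorname{vol}(H)\log n)$ time.*

*Proof.* Let $R$ be as in Lemma 5. The set $X=H+r'$ is the union of its cores other than $\{r\}$. The components of $R-X$ are $\{r\}$ and those of $G[L]-H$. The latter are even and can be read from the condensation. So $R^X$ can be built in $O(\mu+\operatorname{vol}(H))$ time. Apply Theorem 2 and Lemma 2(3). ∎

Fix a linear extension, and let $\mathcal I$ be the set of factor-components after $H$. Suppose their generalized partitions are known. We find the upper bounds of $H$ in a graph of size $O(\mu)$.

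For adjacent $I,I'\in\mathcal I$, the *type* of an edge between them is the pair of classes containing its ends. Select at most eight types with this property: if some type avoids a given class of $I$ and a given class of $I'$, then a selected type does too.

To do so, take a maximal matching in the bipartite graph of types. If it has at least three members, select three. Otherwise select two types, or all if there are fewer, at each of its at most four ends. This takes time linear in the number of edges between $I$ and $I'$. Also select, in each $I\in\mathcal I$, two classes adjacent to $H$, or all if there are fewer.

The graph $\hat G$ has a vertex $\rho$ for $H$, and a wheel $W_I$ of even order at least four for each $I\in\mathcal I$. The wheel has one vertex for each class of $I$ occurring in a selection, and between one and four spare vertices. Each selected type gives an edge between wheels, and $\rho$ is joined to the classes selected for $H$.

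A wheel of even order is factorizable, and stays so after deleting any two vertices. In particular, $\hat G$ has a matching exposing only $\rho$.

**Lemma 8.** *For $I\in\mathcal I$, we have $H\triangleleft I$ if and only if $W_I$ lies in the root blossom of $\hat G$.*

*Proof.* Suppose $H\triangleleft I$, and let $S$ be a class of $I$. Take the path of Proposition 2 from $H$ to a vertex of $S$. Let $I_1$ be the first factor-component it enters after $H$, and let $I_{j+1}$ be the one it enters after its last visit to $I_j$. This gives distinct upper bounds of $H$, ending with $I$.

The subpath from this entry into $I_j$ to the last vertex in $I_j$ is saturated, so its ends lie in different classes. Replace the connecting edges by selected ones, one at a time, preserving this property. The resulting edges of $\hat G$ cover $\rho$, two vertices of each intermediate wheel, and one vertex $x$ of $W_I$, which does not stand for $S$.

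Completing inside the wheels gives $W_I-x\subseteq D(\hat G)$. Repeating the argument with the class of $x$ as $S$ gives $x\in D(\hat G)$. The same holds for each $W_{I_j}$. Thus $W_I$ is connected to $\rho$ within $D(\hat G)$.

For the converse, let $A$ and $L$ be as in Lemma 5. If $J\in\mathcal I$ meets $A$, then $C=J\cap A$ is a class by Proposition 4. Put its vertex into a set $\hat A$, using a spare vertex of $W_J$ if it has none. Let $\hat Z_J$ consist of the rest of $W_J$ and the wheels of those members of $\mathcal I$ contained in some $Z_d$ with $d\in C$. Let $\hat L$ consist of $\rho$ and the wheels of the members contained in $L$.

These $|\hat A|+1$ sets are disjoint and odd. Their neighbors lie in $\hat A$, because the neighbors of $L$ and of each $Z_d$ lie in $A$. So no near-perfect matching exposes a vertex of $\hat A$, and the root blossom lies in $\hat L$. Lemma 5(3) completes the proof. ∎

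**Theorem 4.** *Given a graph and a perfect matching, the full relation $\triangleleft$ and the generalized canonical partition can be computed deterministically in $O(m\log n+k\mu)$ time.*

*Proof.* Apply Theorem 3, and process the linear extension from last to first. For each $H$, find its upper bounds by Lemma 8 and then $\mathcal P_G(H)$ by Lemma 7. This takes $O(\mu+\operatorname{vol}(H)\log n)$ time. The types for each adjacent pair are selected only once, at total cost $O(m)$. ∎

We finally show why these two outputs cost more than those of Theorem 3.

**Theorem 5.** *Given an acyclic digraph $F$ and vertex pairs $(s_j,t_j)$, one can construct in linear time a graph $G$ with a perfect matching, factor-components $H_j$, and vertices $b_j,d_j\in H_j$, such that the following are equivalent:*

1. *$F$ has a directed path from $s_j$ to $t_j$;*
2. *$b_j\not\sim_G d_j$;*
3. *$H_j$ is not maximal under $\triangleleft$.*

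*All other factor-components are maximal.*

*Proof.* Take an edge $v^-v^+$ for each vertex $v$ of $F$, and an edge $u^+v^-$ for each arc $uv$. For each $j$, add a circuit $H_j=a_jb_jc_jd_j$ and the edges $a_js_j^-$ and $t_j^+c_j$.

The vertices $b_j,d_j$ force $H_j$ to be matched internally. As $F$ is acyclic, the rest has a unique perfect matching. So the factor-components are the circuits $H_j$ and the edges $v^-v^+$.

A perfect matching of $G-b_j-d_j$ must use $a_js_j^-$ and $t_j^+c_j$. It exists exactly when 1 holds. If 1 holds, then $H_j$ and the path form a witness, because contracting $H_j$ gives a graph with an odd Hamiltonian circuit. This proves 3.

Conversely, let $X\ne H$ be a witness for a factor-component $H$. It contains no $H_j\ne H$, since deleting $a_j$ leaves $b_j,d_j$ with a single neighbor. So $X\setminus H$ contains some edge $u^-u^+$. Apply Proposition 2 to both its ends. If $H=H_j$, we obtain directed paths from $s_j$ to $u$ and from $u$ to $t_j$. If $H=v^-v^+$, we obtain directed paths from $v$ to $u$ and back, which is impossible. ∎

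The cycle detection hypothesis (the $k$-Cycle Hypothesis of [2]) asserts that for every $\varepsilon>0$ there is an $\ell$ such that directed $\ell$-cycles cannot be detected in $O(m^{2-\varepsilon})$ time. We take it to cover randomized algorithms.

**Corollary 1.** *Under this hypothesis, for no $\varepsilon>0$ can the generalized canonical partition be computed in $O(m^{2-\varepsilon})$ time, even given a perfect matching. The same holds for deciding whether some two distinct factor-components are comparable.*

*Proof.* We use the standard color-coding reduction [1]. Color a digraph randomly by $\mathbb Z_\ell$ and keep the arcs that raise the color by one. Split each vertex of color $0$ into a source and a sink, and query these pairs. The resulting digraph is acyclic. A positive query gives an $\ell$-cycle, and an $\ell$-cycle gives a positive query with probability at least $\ell^{-\ell}$. Apply Theorem 5, and repeat a constant number of times. ∎

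*Remark.* We do not know whether the factor $\log n$ in Theorems 3 and 4 can be removed.
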